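# Tame Collisions via Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler (2014) stated a normal form for tame polynomials that admit decompositions with several prescribed degree sequences, and used it to count the decomposable polynomials over a finite field. We give a short proof that replaces his refinement and sorting algorithms by arguments on the ideals of a poset. The statement needs a correction: it can fail when a component is quadratic. We prove the corrected normal form and the exact count for all degree sequences. They agree with the original statement whenever that is true, in particular in odd degree.

## 1 Introduction

A polynomial $f$ over a field may be written as a composition $g_1\circ\dots\circ g_\ell$ in several ways, and we then speak of a *collision*. We consider the *tame* case, where the characteristic does not divide $\deg f$.

The degrees that can occur are governed by results of Ritt (1922), Engstrom (1941) and Tortrat (1988). Ritt's Second Theorem says that a collision of two coprime degrees comes from powers (the *exponential* case) or from Dickson polynomials (the *trigonometric* case). Zannier (1993) and Schinzel (2000) extended it to general fields, and von zur Gathen (2014) put it into a normal form.

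For longer decompositions, Zieve & Müller (2008) and Medvedev & Scanlon (2014) group the components into blocks of power and Chebyshev type. Both observe that quadratics, which belong to both types, need special care. Pakovich (2009) studies several simultaneous decompositions and exhibits collisions that mix the two types. Piene & Shapiro (2026) discuss pairwise intersections of composition loci.

The closest work is Ziegler (2014). He attaches a *relation graph* to a set of degree sequences and splits it into strongly connected components. His main theorem asserts that the polynomials belonging to one component are entirely exponential or entirely trigonometric, and says when the two cases overlap. The graph, the splitting and the shape of the two families are his. We refer throughout to his arXiv text of February 2014 and have not compared later versions.

As stated there, the theorem is false. The assertion on the overlap fails in degree 12, and the dichotomy fails in degree 60 (Example 3.6). This paper contains the following.

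- A normal form for every set of degree sequences (Theorems 3.2 and 3.3). The correction is that the graph must also be split at cut vertices of weight 2, and that the two cases overlap only for a single edge.
- The exact number of collisions, and hence of decomposable polynomials, over a finite field (Theorem 4.1 and Corollary 4.3).
- A proof of the original statement for precisely those graphs for which it holds (Corollary 4.2).

The only substantial result we import is Ritt's Second Theorem, which Ziegler also assumes. None of his lemmas is used. His refinement algorithm and bubble sort give way to Birkhoff's (1937) description of a distributive lattice by a poset. His depth-first sorting is unnecessary, because our normal form holds in every admissible order. The classification then follows by applying Ritt's theorem to each vertex and its neighborhood. If every outcome is exponential, an induction aligns their centers. If one is trigonometric, it spreads to the whole graph.

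Section 2 collects the tools, Section 3 proves the normal form, and Section 4 counts.

## 2 Notation and Preliminaries

Let $F$ be a field of characteristic $p\ge 0$ with $p\nmid n$. We write $\mathcal P_n$ for the monic polynomials of degree $n$ that are *original*, that is, vanish at 0. All components are monic original, and degree 1 is allowed. If $f=g\circ h$, then $g$ is a *left* and $h$ a *right component* of $f$.

The *shift* of a polynomial $f$ by $a\in F$ is $f^{[a]}=f(x+a)-f(a)$. It satisfies
$$(g\circ h)^{[a]}=g^{[h(a)]}\circ h^{[a]}.$$
For $n\geq 2$, call $f\in\mathcal P_n$ *centered* if its coefficient of $x^{n-1}$ is zero. Then $f$ is centered after exactly one shift. Comparing coefficients shows:
$$\text{if }\deg h\ge2,\text{ then }g\circ h\text{ is centered if and only if }h\text{ is.}\tag{2.1}$$

The next lemma is classical, and so is its proof; see Zieve & Müller (2008, Section 2).

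**Lemma 2.1.** *Let $f\in\mathcal P_n$. The degrees of its right components are closed under gcd and lcm. If $h,h^*$ are right components with $\deg h\mid\deg h^*$, then $h$ is a right component of $h^*$. In particular, a decomposition of $f$ is determined by its degree sequence.*

*Proof.* By Lüroth's theorem, every field between $F(f)$ and $F(x)$ has a generator with a pole at infinity. This generator is a polynomial, since $f$ has no other pole. So $h\mapsto F(h)$ is a bijection from the right components to the intermediate fields. These fields correspond, reversing inclusion, to the Galois-invariant partitions of the roots of $f(X)-f(x)$ over $F(f)$, and the blocks have size $\deg h$.

As $p\nmid n$, inertia at infinity provides an $n$-cycle $\sigma$ in the Galois group. The only $\sigma$-invariant partition with blocks of size $r$ consists of the orbits of $\sigma^{n/r}$. All claims follow, because meets and joins of invariant partitions are invariant. ∎

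### 2.1 Ritt's Second Theorem

The Dickson polynomials are defined by $T_m(y+z/y,z)=y^m+(z/y)^m$. They have the parity of $m$, start with $x^m-mzx^{m-2}$ for $m\geq2$, and satisfy $T_{de}(x,z)=T_d(T_e(x,z),z^e)$. Hence
$$T_{de}(x,z)^{[a]}=T_d(x,z^e)^{[T_e(a,z)]}\circ T_e(x,z)^{[a]}.\tag{2.2}$$
A polynomial of degree $m\ge3$ is *trigonometric* if it equals $T_m(x,z)^{[a]}$ with $a\in F$ and $z\in F^\times$. Its coefficients of $x^{m-1}$ and $x^{m-2}$ then determine $a$ and $z$.

A *Ritt collision* is an $f\in\mathcal P_{de}$ with right components of coprime degrees $d>e\ge2$. Its two decompositions involve four components.

**Fact 2.2** (Ritt's Second Theorem, in the form of von zur Gathen 2014, Section 3). *Let $p\nmid de$ and $d=se+k$ with $1\le k<e$. Every Ritt collision is trigonometric or exponential, the latter meaning that it is a shift of*
$$x^kw^e\circ x^e=x^e\circ x^kw(x^e)\tag{2.3}$$
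*for a monic $w\in F[x]$ of degree $s$.*

The polynomial (2.3) is centered. For $e=2$ every Ritt collision is exponential, because $T_d$ is then odd and $T_{2d}(x,z)^{[0]}=T_d(x,z)^2$.

**Lemma 2.3.**

1. *Left and right components of degree at least 3 of a trigonometric polynomial are trigonometric.*
2. *If $g\circ h$ and $h\circ u$ are trigonometric and $\deg h\ge3$, then $g\circ h\circ u$ is trigonometric.*
3. *If one of the four components of a Ritt collision $f$ is trigonometric, then so is $f$.*

*Proof.* (1) follows from (2.2) and Lemma 2.1.

(2) Let $(z,a)$ and $(y,b)$ be the parameters of $g\circ h$ and $h\circ u$, and let $r=\deg u$. By (2.2), $u=T_r(x,y)^{[b]}$, and the parameters of $h$ are both $(z,a)$ and $(y^r,T_r(b,y))$. So these pairs agree, and (2.2) shows that $g\circ h\circ u$ is trigonometric with parameters $(y,b)$.

(3) By Fact 2.2 and a shift, we may assume that $f$ is (2.3). The components $x^e$ and $x^kw(x^e)$ are centered. A centered trigonometric polynomial of degree $m$ is $T_m(x,z)^{[0]}$ and has a nonzero coefficient of $x^{m-2}$. This excludes $x^e$. For $x^kw(x^e)$ it forces $e=2$, and then $f=T_d(x,z)^2=T_{2d}(x,z)^{[0]}$.

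It remains to treat $x^kw^e=T_d(x,z)^{[b]}$. Write $b=\beta+z/\beta$ in an algebraic closure. Substituting $x=\xi+z/\xi$ verifies
$$T_d(x,z)-T_d(b,z)=\prod_{y^d=\beta^d}(x-y-z/y).$$
The $d$ values $y$ are distinct, and two of them give the same root only if their product is $z$. So all multiplicities are at most 2. As $w$ is nonconstant, we have $e=2$ and $k=1$, and there is a double root. The double root gives $z^d=\beta^{2d}$.

Thus both $\beta$ and $z/\beta$ occur among the $y$, and both yield the root $b$. The multiplicity of $b$ is that of 0 in $xw^2$, which is odd, hence 1. Therefore $z=\beta^2$ and $\beta=b/2\in F^\times$. Since $x^2+b=T_2(x,-\beta)$, we obtain $f=T_{2d}(x,-\beta)^{[0]}$. ∎

## 3 Normal Form for Collisions

Let $\mathsf D$ be a nonempty set of ordered factorizations of $n\geq2$. We want to describe the set $\mathcal D_{n,\mathsf D}$ of all $f\in\mathcal P_n$ that have a decomposition with each degree sequence in $\mathsf D$.

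### 3.1 The poset of $\mathsf D$

A *weighted poset* is a finite poset $V$ with integer weights $d_v\ge2$ in which incomparable vertices have coprime weights. Put $d_S=\prod_{v\in S}d_v$ for $S\subseteq V$, and $n=d_V$. An *ideal* is a downward closed subset. For ideals $I,J$, the vertices of $I\setminus J$ are incomparable with those of $J\setminus I$, so $d_{I\cup J}=\operatorname{lcm}(d_I,d_J)$. Define
$$\mathcal D_V=\{f\in\mathcal P_n: f\text{ has a right component of degree }d_I\text{ for every ideal }I\}.$$
This set is closed under shifts. We write $\mathcal D_V^0$ for its centered elements.

**Proposition 3.1.** *For every $\mathsf D$ there is an explicit weighted poset $V$ with $\mathcal D_{n,\mathsf D}=\mathcal D_V$.*

*Proof.* Let $R$ be the set of products $d_i\cdots d_\ell$ with $(d_1,\dots,d_\ell)\in\mathsf D$. By Lemma 2.1, $f\in\mathcal D_{n,\mathsf D}$ if and only if $f$ has right components of all degrees in $R$.

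For a prime power $\pi>1$ dividing $n$, put $m(\pi)=\gcd\{r\in R:\pi\mid r\}$. Let $V$ be the set of these numbers, ordered by divisibility. Let $d_v$ be the product, over all $\pi$ with $m(\pi)=v$, of the prime dividing $\pi$. Powers of the same prime give comparable vertices, so $V$ is a weighted poset.

If $r$ is a gcd of members of $R$, then $\pi\mid r$ is equivalent to $m(\pi)\mid r$. So the ideal $\{v:v\mid r\}$ has weight $r$. Hence each $r\in R$ is the weight of an ideal. Conversely, each ideal is a union of ideals of this kind, so its weight is an lcm of gcds of members of $R$. Lemma 2.1 gives the claim. ∎

Let $G$ be the graph on $V$ that joins incomparable vertices. A *listing* of $V$ is a linear extension, written with larger vertices to the left.

Ziegler's relation graphs fit this setting as follows. Such a graph comes from several orderings of one set of factors, in which factors that are not coprime always appear in the same order. Put $u<v$ if $u$ is to the right of $v$ in all of them. This is a weighted poset. His transitive Hamiltonian paths are its listings, so his set $\mathcal D_G$ is $\mathcal D_V$. His undirected subgraph is our $G$, and his strongly connected components are the connected components of $G$.

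For $f\in\mathcal D_V$ and ideals $I\subseteq J$, Lemma 2.1 gives unique $f_{I,J}\in\mathcal P_{d_J/d_I}$ such that
$$f_{\varnothing,V}=f\qquad\text{and}\qquad f_{I,K}=f_{J,K}\circ f_{I,J}\quad\text{for }I\subseteq J\subseteq K.$$
Shifting $f$ shifts every $f_{I,J}$. We abbreviate $I\cup\{v\}$ to $I+v$ and $I\setminus\{v\}$ to $I-v$.

### 3.2 Splitting the graph

If $u$ is comparable with two adjacent vertices, it lies above both or below both. Hence the connected components of $G$ are totally ordered: of any two, one lies entirely above the other.

**Theorem 3.2.**

1. *If $V_1>\dots>V_m$ are the connected components of $G$, then composition is a bijection $\mathcal D_{V_1}\times\dots\times\mathcal D_{V_m}\to\mathcal D_V$.*
2. *Let $G$ be connected with a cut vertex $t$ of weight 2. Let $V'$ consist of $t$ and the lowest component of $G-t$, and let $V''$ consist of $t$ and the other components. Every $f'\in\mathcal D_{V'}$ is uniquely of the form $(x^2+2bx)\circ h$, and*
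$$(f'',f')\mapsto (f'')^{[b]}\circ h$$
*is a bijection $\mathcal D^0_{V''}\times\mathcal D^0_{V'}\to\mathcal D_V^0$.*

*Proof.* (1) Every ideal is the union of $V_{i+1},\dots,V_m$ and an ideal of $V_i$, for some $i$. The claim follows from Lemma 2.1.

(2) The vertex $t$ has a neighbor in $V''-t$, and this neighbor lies above all of $V'-t$. So $t$ is maximal in $V'$. Likewise $t$ is minimal in $V''$. The ideals of $V$ are therefore the ideals of $V'$ and the unions of $V'-t$ with an ideal of $V''$. Thus $\mathcal D_V$ consists of the $g\circ u\circ h$ with
$$u=x^2+2bx,\qquad u\circ h\in\mathcal D_{V'},\qquad g\circ u\in\mathcal D_{V''}.$$
By (2.1), the quadratic right component of a centered polynomial is $x^2$. Since $u=(x^2)^{[b]}$ and $p\neq2$, the possible $g\circ u$ for a given $b$ are exactly the $(f'')^{[b]}$ with $f''\in\mathcal D_{V''}^0$. Finally, by (2.1), $g\circ u\circ h$ is centered if and only if $u\circ h$ is. ∎

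Both $V'$ and $V''$ are connected and have at least two vertices. Starting from a connected $G$ with at least two vertices, we repeat (2) until no cut vertex of weight 2 remains. The resulting subsets are the *pieces* of $G$. A vertex of weight at least 3 lies in exactly one piece, together with all its neighbors.

Thus an element of $\mathcal D_V$ is described uniquely by a shift and one element of $\mathcal D_B^0$ for each piece $B$. A single vertex gives $\mathcal D_{\{v\}}=\mathcal P_{d_v}$. Only the pieces remain to be classified.

### 3.3 The classification

Let $G$ be connected with at least two vertices. For $v\in V$, let $N_v$ be its set of neighbors and $e_v=d_{N_v}$. Then $e_v\ge2$ is coprime to $d_v$, and we write
$$d_v=s_ve_v+k_v,\qquad 1\le k_v<e_v.$$
Given a monic $w_v\in F[x]$ of degree $s_v$, and an ideal $I$ such that $v$ is minimal in $V\setminus I$, put
$$g_{I,v}=x^{k_v}\,w_v(x^{\lambda})^{\rho}\in\mathcal P_{d_v},\qquad \lambda=d_{N_v\setminus I},\quad\rho=d_{N_v\cap I}.\tag{3.1}$$
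If $d_v<e_v$, this is just $x^{d_v}$. For a listing $v_1,\dots,v_\ell$, write $g_i=g_{I,v_i}$ with $I=\{v_{i+1},\dots,v_\ell\}$. Here $\lambda$ and $\rho$ collect the neighbors to the left and to the right of $v_i$.

**Theorem 3.3.** *Let $G$ be connected with at least two vertices, and fix any listing. The following polynomials lie in $\mathcal D_V$, and within each case they determine their parameters.*

- *(Exponential case) $f=(g_1\circ\dots\circ g_\ell)^{[a]}$, with $a\in F$ and monic $w_v$ of degree $s_v$.*
- *(Trigonometric case) $f=T_n(x,z)^{[a]}$, with $a\in F$ and $z\in F^\times$.*

*Suppose that $G$ has no cut vertex of weight 2. Then there are no other elements of $\mathcal D_V$. If moreover $G$ is a single edge with an endpoint of weight 2, the exponential case contains the trigonometric one. For every other such $G$ the two cases are disjoint.*

Ziegler's form is the special case of a listing in which every $v$ with $s_v>0$ is to the left of all its neighbors, so that its component is $x^{k_v}w_v^{e_v}$. His Max-Sink order serves to produce such a listing. One always exists: these vertices are pairwise comparable, so their ideals $\{u:u\not\ge v\}$ form a chain, which we refine to a listing.

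For the proof, fix $f\in\mathcal D_V$ and put
$$A_v=\{u:u<v\},\qquad C_v=A_v\cup N_v,\qquad f_v=f_{A_v,\,C_v+v}.$$
The sets $A_v$, $A_v+v$, $C_v$ and $C_v+v$ are ideals. So $f_v$ is a Ritt collision with degrees $d_v$ and $e_v$.

**Proposition 3.4.** *If every $f_v$ is exponential, then $f$ is in the exponential case.*

*Proof.* After a shift, $f$ is centered. We show that there are $w_v$ with $f_{I,I+v}=g_{I,v}$ for all $I$ and $v$ as in (3.1).

*Step 1: this holds for $v$ whenever $f_v$ is centered.* In that case $f_v$ has the form (2.3). We have $A_v\subseteq I\subseteq C_v$ and
$$f_v=f_{I+v,\,C_v+v}\circ f_{I,I+v}\circ f_{A_v,I},\tag{3.2}$$
with degrees $\lambda,d_v,\rho$.

If $d_v>e_v$, then (2.3) equals $x^\lambda\circ x^{k_v}w(x^\lambda)^\rho\circ x^\rho$. Lemma 2.1 gives the claim with $w_v=w$.

If $d=d_v<e_v$, then (2.3) gives $f_{A_v,C_v}=x^kw(x^d)$ and $f_{A_v+v,C_v+v}=x^kw^d$ with $k$ coprime to $d$. Both vanish at 0 to an order coprime to $d$. Orders at 0 multiply under composition. The two outer factors in (3.2) are components of these two polynomials, so their orders are also coprime to $d$. But $d$ divides the order of $f_v$. Hence it divides the order of the middle factor, which must be $x^d$.

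*Step 2: every $f_v$ is centered.* We use induction on $\#A_v$, and put $I=A_v$. By (2.1) it suffices to show that $f_{I,V}$ is centered, which is clear for $I=\varnothing$.

Otherwise, as $G$ is connected, some minimal element $u$ of $V\setminus I$ does not lie above all of $I$. Then $A_u\subsetneq I$, so $f_u$ is centered by induction, and $f_{I,I+u}=g_{I,u}$ by Step 1. Now $u$ and $v$ are distinct minimal elements of $V\setminus I$, so $v\in N_u\setminus I$. Thus $\lambda\ge2$ in $g_{I,u}$, and $g_{I,u}$ is centered. By (2.1), so is $f_{I,V}$. ∎

**Proposition 3.5.** *If $G$ has no cut vertex of weight 2 and some $f_v$ is trigonometric, then $f$ is trigonometric.*

*Proof.* Consider ideals $I\subseteq J$ such that $f_{I,J}$ is trigonometric and $K=J\setminus I$ contains a vertex of weight at least 3. The given $f_v$ provides such a pair. Choose one with $K$ maximal.

Let $u$ be minimal in $V\setminus J$, and put $I'=I\cup A_u$. Then $M=J\setminus I'$ is the set of neighbors of $u$ in $K$. Suppose that $d_M\ge3$. Then $f_{I',J+u}$ is a Ritt collision with degrees $d_M$ and $d_u$. The three parts of Lemma 2.3, in the order (1), (3), (2), show that
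$$f_{I',J},\qquad f_{I',J+u},\qquad f_{I,J+u}$$
are trigonometric. This contradicts maximality.

So $M$ is empty, or it consists of one vertex of weight 2 that is maximal in $J$. Vertices of weight 2 are pairwise comparable, so this vertex does not depend on $u$. Hence there is a set $Z$ of at most one vertex, of weight 2, such that all of $V\setminus J$ lies above all of $K\setminus Z$.

Lemma 2.3 is symmetric in left and right. The same argument for the maximal elements of $I$ therefore shows that all of $I$ lies below all of $K$, except possibly one vertex of weight 2.

A vertex of weight at least 3 in $K$ thus lies above $I$ and below $V\setminus J$. So all of $V\setminus J$ lies above the nonempty set $J\setminus Z$. Since $G-Z$ is connected, $J=V$. Symmetrically, $I=\varnothing$. ∎

*Proof of Theorem 3.3.* If $G$ has no cut vertex of weight 2, then Fact 2.2 and the two propositions put every $f\in\mathcal D_V$ into one of the two cases.

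*Converse.* Trigonometric polynomials lie in $\mathcal D_V$ by (2.2). For the exponential case, let $u,v$ be minimal in $V\setminus I$ with $d_u<d_v$. Then $d_u<e_u$, so $g_{I,u}=g_{I+v,u}=x^{d_u}$. From (3.1) we read off
$$g_{I+u,v}\circ x^{d_u}=x^{d_u}\circ g_{I,v}.$$
Any two listings differ by swaps of consecutive incomparable vertices. So $g_1\circ\dots\circ g_\ell$ does not depend on the listing. Every ideal is a final segment of some listing, so this polynomial lies in $\mathcal D_V$.

*Uniqueness.* The component $g_\ell$ has $\lambda=e_{v_\ell}\ge2$, so $g_1\circ\dots\circ g_\ell$ is centered, and $f$ determines $a$. Then $f$ determines the $g_i$ by Lemma 2.1, and these determine the monic $w_v$. The trigonometric parameters were treated in Section 2.1.

*Overlap.* For a single edge with an endpoint of weight 2, see the remark after Fact 2.2. Let $G$ be any other graph without a cut vertex of weight 2. Being connected, it has two minimal vertices. They have coprime weights, so one of them, say $v$, has $d_v\ge3$. Also $e_v\ge3$, since otherwise the only neighbor of $v$ would be a cut vertex of weight 2.

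For centered $f$, the right component of degree $d_v$ is $x^{k_v}w_v(x^{e_v})$ in the exponential case and $T_{d_v}(x,z)^{[0]}$ in the trigonometric case. The coefficient of $x^{d_v-2}$ is zero in the first and nonzero in the second. ∎

**Example 3.6.** Ziegler asserts the dichotomy for every connected $G$. He also asserts that the trigonometric case is contained in the exponential one whenever no edge joins two weights larger than 2. Both assertions fail.

(a) For $\mathsf D=\{(2,2,3),(3,2,2)\}$, the graph is a path with weights $2,3,2$. The exponential case consists of the shifts of $x^{12}$, and does not contain $T_{12}(x,1)^{[0]}$.

(b) For $\mathsf D=\{(2,2,3,5),(3,2,5,2)\}$, the graph is a path with weights $2,3,2,5$. Let $f=T_{12}(x^5,1)-2$. Abbreviating $T_m(x,1)$ to $T_m$, we have
$$f+2=T_2\circ T_2\circ T_3\circ x^5=T_3\circ T_2\circ(x^5-2)\circ x^2,$$
so $f\in\mathcal D_{60,\mathsf D}$. It is centered and has no term $x^{58}$, so it is not trigonometric. In the exponential case the components of degrees $2,3,2$ are pure powers, so $x^{12}$ would divide $f$. But the lowest term of $f$ is $-36x^{10}$.

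Example (b) is of the same mixed kind as the polynomials $x^2R(x^2)^2\circ T_{mn}$ of Pakovich (2009, Theorem 1.2).

## 4 Exact Counting of Decomposable Polynomials

Let $F=\mathbb F_q$. For a piece $B$, put $s_B=\sum_{v\in B}\lfloor d_v/e_v\rfloor$. It does not matter whether $e_v$ is computed in $B$ or in $G$, since vertices of weight 2 contribute 0. Let $\varepsilon_B=0$ if $B$ is a single edge with an endpoint of weight 2, and $\varepsilon_B=1$ otherwise.

**Theorem 4.1.** *The number $\#\mathcal D_V$ is multiplicative over the connected components of $G$. A single vertex of weight $d$ gives $q^{d-1}$. A connected $G$ with at least two vertices gives*
$$\#\mathcal D_V=q\prod_{\text{pieces }B}\bigl(q^{s_B}+\varepsilon_B\,(q-1)\bigr).\tag{4.1}$$

*Proof.* Theorem 3.3 gives $\#\mathcal D_B^0=q^{s_B}+\varepsilon_B(q-1)$. Now apply Theorem 3.2 and $\#\mathcal D_V=q\cdot\#\mathcal D_V^0$. ∎

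**Corollary 4.2.** *Let $G$ be connected with at least two vertices. Ziegler's classification, and with it his count, holds over every field with $p\nmid n$ in the following cases:*

- *(a) $G$ has no cut vertex of weight 2, and some edge joins two weights larger than 2;*
- *(b) $G$ is a star whose center has weight 2.*

*For every other $G$, both fail over every $\mathbb F_q$ with $p\nmid n$.*

*Proof.* Case (a) is Theorem 3.3. In case (b), each $f_v$ has 2 as one of its two degrees and is therefore exponential. So all of $\mathcal D_V$ is exponential by Proposition 3.4.

If neither case applies and there is no cut vertex of weight 2, Theorem 3.3 shows that the two cases are disjoint, whereas Ziegler asserts an inclusion.

Otherwise there are at least two pieces. One of them has $\varepsilon_B=1$, or else every vertex of weight at least 3 is a leaf and we are in case (b). Each factor of the product in (4.1) is at least $q$. With $s=\sum_v s_v$ we obtain
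$$\#\mathcal D_V\ge q\bigl(q^s+q(q-1)\bigr).$$
The two cases together contain at most $q(q^s+q-1)$ polynomials. ∎

For a nonempty set $D$ of divisors $1<r<n$ of $n$, let $V(D)$ be the poset that Proposition 3.1 attaches to $\{(n/r,r):r\in D\}$. Inclusion-exclusion gives the following.

**Corollary 4.3.** *For $p\nmid n$, the number of $f\in\mathcal P_n(\mathbb F_q)$ that are compositions of two nonlinear polynomials is*
$$\sum_{D}(-1)^{\#D+1}\,\#\mathcal D_{V(D)}.$$
*By Theorem 4.1, this is an explicitly computable polynomial in $q$ that depends only on $n$.*

For $n=12$ the terms are as follows.

| $D$ | $\#\mathcal D_{V(D)}$ |
|---|---|
| $\{2\},\{6\}$ | $q^6$ |
| $\{3\},\{4\}$ | $q^5$ |
| $\{2,4\},\{2,6\},\{3,6\}$ | $q^4$ |
| $\{2,3\},\{4,6\},\{2,3,6\},\{2,4,6\}$ | $q^3$ |
| $\{3,4\}$ | $2q^2-q$ |
| $\{2,3,4\},\{3,4,6\},\{2,3,4,6\}$ | $q^2$ |

The total is $2q^6+2q^5-3q^4-q^2+q$. The last row is Example 3.6(a), where Ziegler's formula gives $q$ instead of $q^2$. So the correction also changes the number of decomposable polynomials.

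## 5 Conclusion

Tame collisions are described by a weighted poset. After splitting its incomparability graph into components and at cut vertices of weight 2, each piece is either exponential or trigonometric, and different pieces are independent. The sum in Corollary 4.3 still has exponentially many terms in the number of divisors of $n$, and it would be useful to shorten it.
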